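\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ff}{\mathbb F}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\kk}{\mathbb K}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\dd}{\mathbf d}
\newcommand{\wt}{\mathcal L^{1,\infty}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Joint torsion of several operators modulo an ideal}
\author{Claude}
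\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A13; Secondary 19C20, 47B10, 47L20}
\keywords{Joint torsion, Koszul complex, Steinberg symbol, operator ideal}
\maketitle

\centerline{\textbf{Abstract}}
We determine the operator ideals modulo which the joint torsion of a commuting
tuple is invariant. For every length $n\geq2$ they are exactly the ideals which
do not contain $\diag(1,\frac12,\frac13,\ldots)$. Modulo any such ideal the
joint torsion extends to almost commuting tuples. The invariance comes from a
description of the joint torsion, over any field, as the determinant invariant
of a symbol in $K_2$. This symbol exists over every ring and has the cocycle,
symmetry, triviality and multiplicativity properties. The converse comes from an
explicit weak trace class perturbation.

\tableofcontents

\section{Introduction}
We begin with the earlier results which lead to our questions. Carey and Pincus
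\cite{CPj} attached a non-zero number $\tau(A,B)$, the joint torsion, to two
commuting Fredholm operators. It is built from their kernels, cokernels and
Koszul homology. On a Hilbert space there is a second construction, Brown's
determinant invariant $\dd:K_2(\C B/\C L^1)\to\cc^*$, where $\C B$ denotes the
bounded operators and $\C L^1$ the trace class \cite{Br}. Write $q$ for the
quotient map.

\begin{theorem}[{\cite[Theorem 2]{CPj}, \cite[Theorem 1.1]{Mi}}]\label{old}
For commuting Fredholm operators on a Hilbert space,
$\tau(A,B)=\dd\{q(A),q(B)\}$.
\end{theorem}

So the joint torsion of a pair is unchanged by trace class perturbations. Migler
\cite{Mi} proved the identity also for the extension of $\tau$ to almost
commuting pairs given in \cite{CPp}.

Kaad \cite{Ka} passed from pairs to commuting tuples $A=(A_1,\ldots,A_n)$ on a
vector space $E$ over a field $\ff$. Let $i(A)$ be the tuple with $A_i$ deleted,
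and $(ij)(A)$ the tuple with $A_i$ and $A_j$ deleted. When $i(A)$ and $j(A)$ are
Fredholm, that is, have finite dimensional Koszul homology, he defines a
\emph{joint torsion transition number} $\tau_{i,j}(A)\in\ff^*$. His main results
are its cocycle, symmetry, triviality and multiplicativity properties, and he
leaves open its relation to algebraic $K$-theory. Later Kaad and Nest
\cite{KNh,KNt} proved that the joint torsion is analytic on Hilbert space and
found a local formula for it. They constructed perturbation isomorphisms for
finite rank perturbations of complexes, and remarked that these can be extended
to the trace class. For longer almost commuting tuples, Migler
\cite[Section 2.3]{Mi} notes that it is unknown in what generality a joint
torsion can be defined by his method. We are led to ask:

\emph{Is the joint torsion of a tuple an invariant of algebraic $K$-theory, and
exactly which perturbations leave it unchanged?}

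Our first result lifts the main theorems of \cite{Ka} to $K_2$ of an arbitrary
unital ring $R$. For $i\ne j$, call a commuting tuple $a\in R^n$
\emph{$(i,j)$-admissible} when the Koszul complexes $K(i(a))$ and $K(j(a))$ are
contractible as complexes of right $R$-modules.

\begin{theorem}\label{symbol}
Every $(i,j)$-admissible tuple has a symbol $\{a\}_{i,j}\in K_2(R)$, natural in
$R$. For $n=2$ we have $\{a\}_{1,2}=\{a_1,a_2\}$, the Steinberg symbol. Moreover:
\begin{enumerate}
\item $\{a\}_{j,i}=\{a\}_{i,j}^{-1}$, and
$\{a\}_{i,j}\{a\}_{j,k}=\{a\}_{i,k}$ whenever these are defined.
\item The symbol is unchanged when the entries and the positions are permuted
simultaneously.
\item $\{a\}_{i,j}=1$ when $K((ij)(a))$ is contractible.
\item Let $b$ be a commuting tuple which differs from $a$ only in the entry $m$,
and let $a\cdot b$ be $a$ with $a_m$ replaced by $a_mb_m$. If two of
$a,b,a\cdot b$ are $(i,j)$-admissible then so is the third, and
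$\{a\cdot b\}_{i,j}=\{a\}_{i,j}\{b\}_{i,j}$.
\item $\{a\}_{i,j}=1$ when $a_i+a_j=1$.
\end{enumerate}
\end{theorem}

The second result answers the first half of the question. Let $\C L$ be the ring
of linear operators on $E$ and $\C F$ the ideal of finite rank operators.

\begin{theorem}\label{compare}
Let $A$ be a commuting tuple over any field, with $i(A)$ and $j(A)$ Fredholm.
Then its image $q(A)$ in $\C L/\C F$ is $(i,j)$-admissible, and
\[
\tau_{i,j}(A)=\dd\{q(A)\}_{i,j}.
\]
\end{theorem}

The main theorem answers the second half. By an \emph{operator ideal} we mean a
non-zero proper two-sided ideal in $\C B=\C B(\C H)$, where $\C H$ is a separable
infinite dimensional Hilbert space.

\begin{theorem}\label{main}
Fix $n\geq 2$, two distinct positions $i,j$ and an operator ideal $\C I$. The
following are equivalent.
\begin{enumerate}
\item $\diag(1,\frac12,\frac13,\ldots)\notin\C I$.
\item $\tau_{i,j}(A)=\tau_{i,j}(A')$ for all commuting tuples $A,A'\in\C B^n$
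such that $i(A)$ and $j(A)$ are Fredholm and $A_l-A_l'\in\C I$ for every $l$.
\end{enumerate}
When they hold, the joint torsion extends to all tuples which commute modulo
$\C I$ and have $i(A)$ and $j(A)$ Fredholm. The extension depends only on the
image in $\C B/\C I$ and has the five properties of Theorem \ref{symbol}.
\end{theorem}

In terms of singular values, the joint torsion is unchanged as soon as
\[
\liminf_{k\to\infty}\,k\,s_k\Big(\bigoplus_l(A_l-A_l')\Big)=0 .
\]
This goes beyond the trace class, already for pairs. In the other direction we
show that a perturbation with $s_k=O(1/k)$ can multiply the joint torsion by any
prescribed non-zero number. In particular, invariance fails for every Schatten
class $\C L^p$ with $p>1$.

Some comments on the proofs are in order. For Theorem \ref{compare} we replace
$A_j$ by $A_j-t$, with $t$ a formal variable, so that both sides become Lefschetz
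numbers. This is an algebraic version of a deformation argument in \cite{KNt}.
For pairs with vanishing Koszul homology the identity goes back to \cite{CPr}.
The harmonic sequence is known as the threshold in an additive problem: a rank
one projection is a sum of commutators of $\C B$ with $\C I$ if and only if
$\diag(1/k)\in\C I$, see \cite{DFWW}. Our counterexample adapts the dyadic
subdivision familiar from such commutator identities. The difficulty there is
that both tuples must commute exactly.

Two matters are left aside. We do not treat operators on Banach spaces, and
outside the trace class our extension to almost commuting tuples involves the
choice of a determinant.

\section{Symbols of commuting tuples}
This section contains the proof of Theorem \ref{symbol}. The first subsection
recalls how two commuting weak equivalences give an element of $K_2$. The second
applies this to Koszul complexes, and the third establishes the algebraic
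properties.

All complexes are bounded, and $X_+$ and $X_-$ are the even and odd parts of
$X$. We write the cone of a chain map $\gamma:X\to X$ as
\[
\Cone(\gamma)=X\oplus eX,\qquad d(x+ey)=dx+\gamma y-e\,dy .
\]
The group $K_2$ is written multiplicatively.

\subsection{The symbol of two commuting weak equivalences}
Let $\C W$ be a Waldhausen category. Its $K$-theory space $\mathbf K$ is an
infinite loop space and receives a map from the classifying space of the weak
equivalences \cite[Section 1.3]{Wa}. Our main example is the category $\Ch(R)$ of
complexes of finitely generated projective right $R$-modules. Here the
cofibrations are the degreewise split injections and the weak equivalences are
the homotopy equivalences. One has $K_2(\Ch(R))=K_2(R)$ by
\cite[Theorem 1.11.7]{TT}.

Commuting weak equivalences $f,g:C\to C$ give a map
$S^1\times S^1\simeq B\nn^2\to\mathbf K$. Pulling back from a point, along the
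two projections and along the collapse $S^1\times S^1\to S^2$ gives a
decomposition
\[
[S^1\times S^1,\mathbf K]\cong K_0(\C W)\oplus K_1(\C W)^2\oplus K_2(\C W).
\]

\begin{definition}
The \emph{symbol} $\{f,g\}_C\in K_2(\C W)$ is the last component of this map.
\end{definition}

The following facts are standard; compare the products in \cite{Lo}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The symbol is natural for exact functors and invariant under equivariant
weak equivalences.
\item If $C'\to C\to C''$ is an equivariant cofibration sequence and $f,g$ are
weak equivalences on each term, then $\{f,g\}_C=\{f,g\}_{C'}\{f,g\}_{C''}$.
\item $\{g,f\}_C=\{f,g\}_C^{-1}$, and $\{f_1f_2,g\}_C=\{f_1,g\}_C\{f_2,g\}_C$
whenever the weak equivalences $f_1,f_2$ commute with $g$.
\item For one orientation of $S^2$, which we fix, $\{f,g\}_R$ is the Steinberg
symbol of the commuting units $f,g\in R$.
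\end{enumerate}
\end{lemma}
\begin{proof}
An equivariant weak equivalence is a natural transformation of functors on
$\nn^2$, and so gives a homotopy. This proves (1). For (2), take the symbol in
the category of cofibration sequences and apply the additivity theorem
\cite[Proposition 1.3.2 and Theorem 1.4.2]{Wa}.

Exchanging the circles has degree $-1$ on $S^2$. If $M$ is the monoid of weak
equivalences of $C$ which commute with $g$, we have a map
\[
BM\to\operatorname{Map}(S^1,\mathbf K)\simeq\mathbf K\times\Omega\mathbf K
\to\Omega\mathbf K .
\]
The induced homomorphism $M\to\pi_1(\Omega\mathbf K)$ is $f\mapsto\{f,g\}_C$.
This proves (3).

For (4) we may, by (2) and (3), replace $f,g$ by the elements
$\diag(f,f^{-1},1)$ and $\diag(g,1,g^{-1})$ of $E(R)$. The Hurewicz isomorphism
$K_2(R)=\pi_2(BE(R)^+)\cong H_2(E(R))$ sends their symbol to the class of the
torus which they define. This class is the commutator of their lifts to the
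Steinberg group, which is the Steinberg symbol.
\end{proof}

Applying (2) to the cone of the identity, we see that shifting a complex inverts
the symbol.

\subsection{The Koszul symbol}
Let $a\in R^n$ be a commuting tuple. Its Koszul complex is
$K(a)=R\otimes\Lambda(\zz^n)$ with differential
$\sum_l a_l\otimes\varepsilon_l^*$, where $\varepsilon_l^*$ is interior
multiplication. The cones of $a_i$ and $a_j$ on $K((ij)(a))$ are isomorphic to
$K(j(a))$ and $K(i(a))$. So $a$ is $(i,j)$-admissible exactly when these two
chain maps are weak equivalences.

\begin{definition}
The \emph{Koszul symbol} of an $(i,j)$-admissible tuple is
\[
\{a\}_{i,j}:=\{a_i,a_j\}_{K((ij)(a))}\in K_2(R).
\]
\end{definition}

Some relations are best checked in a universal case. Let $S$ be a polynomial ring
over $\zz$ in finitely many variables, and let $S\to R$ be a homomorphism. Let
$Q_1,\ldots,Q_r\in\Ch(S)$ become contractible over $R$, and let
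$U\subseteq\Spec S$ be the complement of the supports of their homology.

\begin{lemma}\label{universal}
There is a homomorphism $\rho:K_2(U)\to K_2(R)$ with the following property. Let
$\iota:T\to U$ be a closed affine subscheme, let $C\in\Ch(S)$ restrict on $U$ to
a resolution of $\C O_T$, and let $f,g\in S$ be units on $T$. Then
\[
\rho\big(\iota_*\{f,g\}\big)=\{f,g\}_{C\otimes_SR}.
\]
\end{lemma}
\begin{proof}
Let $\C W_U$ be $\Ch(S)$ with the maps which are quasi-isomorphisms over $U$ as
weak equivalences. By the Hopkins--Neeman theorem \cite[Section 1]{Ne}, a complex
in $\Ch(S)$ which is acyclic over $U$ lies in the thick subcategory generated by
the $Q_l$. Hence $-\otimes_SR$ is an exact functor $\C W_U\to\Ch(R)$.

By the localization theorem \cite[Section 5.2 and Theorem 7.4]{TT}, restriction
to $U$ gives an isomorphism $K_2(\C W_U)\cong K_2(U)$. This defines $\rho$. Since
$U$ is regular, $K_2(U)$ may be computed with complexes of coherent sheaves.
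Lemma \ref{basic}(1) and (4) then show that $\{f,g\}_C\in K_2(\C W_U)$ restricts
to $\iota_*\{f,g\}$.
\end{proof}

\subsection{Algebraic properties}
\begin{proof}[Proof of Theorem \ref{symbol}]
Naturality, the case $n=2$, the first identity in (1), and (2) and (3) are
immediate from Lemma \ref{basic}. So is (4) when $m\in\{i,j\}$.

Suppose that $m\notin\{i,j\}$, and let $D$ be the Koszul complex of the entries
other than $i,j,m$. There is a degreewise split exact sequence
\[
0\to\Cone(b_m)\to\Cone(a_mb_m)\oplus\Cone(1_D)\to\Cone(a_m)\to0
\]
of cones of endomorphisms of $D$, with maps
\[
\begin{split}
y+ex&\mapsto(a_my+ex,\ y+e\,b_mx),\\
(y+ex,\ w+ez)&\mapsto y-a_mw+e(b_mx-z).
\end{split}
\]
These maps commute with $a_i$ and $a_j$. If $a_i$ and $a_j$ are weak equivalences
on two terms of the sequence, they are so on the third. Lemma \ref{basic}(2) now
gives (4).

For the cocycle identity take $S=\zz[x_1,\ldots,x_n]$ with $x_l\mapsto a_l$, and
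the three complexes $K(i(x))$, $K(j(x))$, $K(k(x))$. Then $U$ is the complement
of three coordinate axes. Put
\[
T_{ij}=U\cap\{x_l=0:l\neq i,j\}=\Spec\zz[x_i^{\pm1},x_j^{\pm1}].
\]
By Lemma \ref{universal}, $\{a\}_{i,j}$ is the image under $\rho$ of the
push-forward of $\{x_i,x_j\}\in K_2(T_{ij})$. The schemes $T_{ij},T_{jk},T_{ki}$
are disjoint divisors in $Y=U\cap\{x_l=0:l\ne i,j,k\}$. Their complement gives
the exact localization sequence
\[
K_3\big(\zz[x_i^{\pm1},x_j^{\pm1},x_k^{\pm1}]\big)\to
K_2(T_{ij})\oplus K_2(T_{jk})\oplus K_2(T_{ki})\to K_2(Y),
\]
see \cite[Section V.6]{We}. The product $\{x_i,x_j,x_k\}$ is invariant under
cyclic permutations. Along $T_{ij}$ the functions $x_i,x_j$ are units and $x_k$
is a local equation, so its boundary there is $\{x_i,x_j\}^{\pm1}$. The sign is
the same for all three divisors. Exactness gives
$\{a\}_{i,j}\{a\}_{j,k}\{a\}_{k,i}=1$.

For (5), take the polynomial ring in the $x_l$ with $l\neq j$, put $x_j=1-x_i$,
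and use the complexes $K(i(x))$ and $K(j(x))$. Lemma \ref{universal} shows that
$\{a\}_{i,j}$ is an image of the trivial element
$\{x_i,1-x_i\}\in K_2(\zz[x_i,x_i^{-1},(1-x_i)^{-1}])$.
\end{proof}

\section{Comparison of joint torsion and determinant invariant}
We now prove Theorem \ref{compare}. After recalling the two invariants, we treat
tuples with vanishing Koszul homology. The third subsection is a finite
dimensional computation which takes care of the signs. The last one deforms an
arbitrary tuple to a tuple without homology.

\subsection{The two invariants}
For an ideal $J$ in a ring $L$, let $GL(L,J)$ be the kernel of
$GL(L)\to GL(L/J)$. Let $E(L,J)$ be the normal subgroup of $E(L)$ generated by
the elementary matrices with off-diagonal entry in $J$. The quotient
$K_1(L,J)=GL(L,J)/E(L,J)$ is abelian, and there is a natural boundary map
$\partial:K_2(L/J)\to K_1(L,J)$, see \cite[Chapter III]{We}.

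A homomorphism $\det$ on $K_1(L,J)$ gives a \emph{determinant invariant}
$\dd=\det\circ\,\partial$. For $(\C L,\C F)$ we use the usual determinant of
finite rank perturbations of the identity. If $u,v\in L$ are invertible and
commute modulo $J$, then
\begin{equation}\label{brown}
\dd\{q(u),q(v)\}=\det(uvu^{-1}v^{-1}),
\end{equation}
see \cite{Br} or \cite[Section 2.1]{Mi}. A complex of vector spaces is the sum of
its homology and a contractible complex. Hence $q(A)$ is $(i,j)$-admissible when
$i(A)$ and $j(A)$ are Fredholm.

Next, let $X$ be a complex with finite dimensional homology, let $\gamma$ be a
chain endomorphism, and put $N=\Cone(\gamma)$. The long exact homology sequence
consists of the maps $\gamma$, $\iota:x\mapsto x$ and $\pi:x+ey\mapsto y$.
Choosing pseudo-inverses, we get an isomorphism
\[
\Phi:H(X)\oplus H_+(N)\to H(X)\oplus H_-(N).
\]
It equals $\gamma+\pi^\dagger$ on $H_+(X)$, $\iota+\gamma^\dagger$ on $H_-(X)$,
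and $\pi+\iota^\dagger$ on $H_+(N)$. Define
$\Theta(X,\gamma):\det H_+(N)\to\det H_-(N)$ by
$\det\Phi=1\otimes\Theta(X,\gamma)$.

For $X=K(k(A))$ and $\gamma=A_k$ we have $N=K(A)$, and we write $\Theta_k(A)$.
This is the isomorphism $(-1)^{\mu_k(A)}T_k(A)$ of \cite[Section 3.3]{Ka}. Indeed,
the sign there is that of exchanging $H_+(X)$ and $H_-(X)$ in the target. The
definition of the joint torsion thus reads
\[
\tau_{i,j}(A)=\Theta_j(A)^{-1}\Theta_i(A).
\]
Write $\sdet$ for the determinant on the even part divided by the determinant on
the odd part. When $H(A)=0$ one obtains the Lefschetz number
\cite[Theorem 3.4.1]{Ka}
\begin{equation}\label{lef}
\tau_{i,j}(A)=\frac{\sdet\big(A_i\,|\,H(i(A))\big)}
{\sdet\big(A_j\,|\,H(j(A))\big)} .
\end{equation}

\subsection{Tuples with vanishing Koszul homology}
If $E$ is finite dimensional, both sides in Theorem \ref{compare} equal one, by
\cite[Theorem 5.1.1]{Ka} and because $\C L/\C F=0$. We assume from now on that
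$\dim E$ is infinite.

On vector spaces of dimension at most $\dim E$, the functor
\[
P(V)=\Hom(E,V)\otimes_{\C L}\C L/\C F
\]
takes finitely generated projective values. Let $D$ be a complex of such spaces,
with commuting chain maps $f,g$ whose cones have finite dimensional homology. Put
\[
\delta(D)=\dd\{f,g\}_{P(D)} .
\]
By Lemma \ref{basic}, $\delta$ is multiplicative on equivariant short exact
sequences and invariant under equivariant quasi-isomorphisms. The long exact
sequences show that $f$ and $g$ are Fredholm operators on each $H_p(D)$.
Filtering $D$ by its canonical truncations therefore gives
\begin{equation}\label{euler}
\delta(D)=\prod_p\delta\big(H_p(D)\big)^{(-1)^p}.
\end{equation}

\begin{lemma}\label{acyclic}
Theorem \ref{compare} holds when $H(A)=0$.
\end{lemma}
\begin{proof}
Consider triples $(D,f,g)$ as above for which $f$ is invertible on $H(\Cone g)$
and $g$ is invertible on $H(\Cone f)$. Put
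\[
\lambda(D)=\sdet(f\,|\,H(\Cone g))\cdot\sdet(g\,|\,H(\Cone f))^{-1}.
\]
This too is multiplicative on short exact sequences and invariant under
quasi-isomorphisms. By \eqref{lef} it suffices to prove that $\delta=\lambda$.

Let $\ell:D\to D[f^{-1}]$ be the localization map. It induces an isomorphism on
the homology of the cones of $g$. So $f$ is invertible on $D[f^{-1}]$, while $g$
is a quasi-isomorphism on the cone of $\ell$. Both complexes are of the kind
considered. Hence we may assume that one of the two maps is a quasi-isomorphism,
and by antisymmetry that it is $f$.

By truncation we may further assume that $D$ is a single vector space. Adding
$(E,1,g')$, where $g'$ has the index opposite to that of $g$, changes neither
side. So we may take $D=E$, with $f$ invertible and $g$ of index zero.

Choose a projection $p$ onto $\Ker g$ and a map $s:\Ker g\to E$ which induces an
isomorphism $\bar s$ onto $\Coker g$. Then $v=g+sp$ is invertible. With
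$p'=fpf^{-1}$ and $s'=fsf^{-1}$ we have
\[
fvf^{-1}=g+s'p'=(g+s'p)(1+p'-p),\qquad (p'-p)^2=0 .
\]
The operator $(g+s'p)v^{-1}$ is the identity on $\Img g$ and induces
$\bar s'\bar s^{-1}$ on $\Coker g$. By \eqref{brown},
\[
\delta(E)=\det(\bar s'\bar s^{-1})
=\frac{\det(f\,|\Coker g)}{\det(f\,|\Ker g)}=\lambda(E).\qedhere
\]
\end{proof}

\subsection{The torsion isomorphism of a finite dimensional cone}
Let $Q$ be a contractible complex of finitely generated free modules over a field
or over $\ff[[t]]$. Choose a contraction $h$ with $h^2=0$ and put
\[
T(Q)=\det(d+h):\det Q_+\to\det Q_- .
\]
This does not depend on $h$, by \cite[Lemma 2.1.3]{Ka}. It is compatible with
direct sums and with base change.

Let $N$ be a finite dimensional complex of Euler characteristic zero. Split it as
$N=H(N)\oplus Q$ with $Q$ contractible, and define
\[
\begin{gathered}
\kappa:\Hom(\det H_+(N),\det H_-(N))\to\Hom(\det N_+,\det N_-),\\
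\kappa(\theta)=\theta\otimes T(Q).
\end{gathered}
\]
Two splittings differ by an automorphism of $N$ which is the identity on
homology. Such an automorphism has equal determinants on $N_+$ and $N_-$, so
$\kappa$ is well defined.

For a cone $N=X\oplus eX$ there is also the evident isomorphism
$\epsilon:N_+\to N_-$, $x+ey\mapsto y+ex$.

\begin{lemma}\label{sign}
If $X$ is finite dimensional and $N=\Cone(\gamma)$, then
\[
\kappa\big(\Theta(X,\gamma)\big)=(-1)^{\dim H_+(N)}\det\epsilon .
\]
\end{lemma}
\begin{proof}
Write $X=V\oplus Q'$, where $V$ has zero differential and $Q'$ is contractible.
Then $\gamma$ is homotopic to a map $\gamma_V\oplus0$. A homotopy gives a
unipotent isomorphism of the cones which is compatible with $\iota$ and $\pi$. We
may therefore treat the two summands separately.

For $Q'$, put $u=d+h:Q'_+\to Q'_-$. The cone has the contraction $h\oplus(-h)$,
and
\[
T(N)=\det\epsilon\cdot\det\begin{pmatrix}0&-u^{-1}\\u&0\end{pmatrix}
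=\det\epsilon .
\]

For $V$, choose graded decompositions $V=\Ker\gamma\oplus V'=V''\oplus\gamma V'$.
Then $H(N)=V''\oplus e\Ker\gamma$ and $Q=\gamma V'\oplus eV'$. Choose a graded
isomorphism $\alpha:\Ker\gamma\to V''$, and let $\Gamma=\alpha\oplus\gamma|_{V'}$,
an automorphism of $V$. Define $\phi:H_+(N)\to H_-(N)$ by
\[
\phi(v+ek)=e\,\alpha^{-1}v+\alpha k .
\]
The map $\phi\oplus(d+h):N_+\to N_-$ sends $x+ey$ to $e\,\Gamma^{-1}x+\Gamma y$.
Thus
\[
\kappa(\det\phi)=\sdet(\Gamma)^{-1}\det\epsilon .
\]
Let $\sigma$ be the involution of $V\oplus H_+(N)$ which exchanges $H_+(N)$ with
the subspace $V''_+\oplus(\Ker\gamma)_-$ of $V$, and fixes
$\gamma V'_+\oplus V'_-$. Take the pseudo-inverses given by our decompositions.
Evaluating on each summand then gives
\[
\sigma\,(1\oplus\phi^{-1})\,\Phi=\Gamma_+\oplus\Gamma_-^{-1}\oplus1 .
\]
Hence $\Theta(V,\gamma)=(-1)^{\dim H_+(N)}\sdet(\Gamma)\det\phi$, and the lemma
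follows.
\end{proof}

\subsection{The comparison theorem}
Put $\C O=\ff[[t]]$ and $\kk=\ff((t))$. Call a complex of finitely generated free
$\C O$-modules \emph{minimal} when its differential vanishes modulo $t$. A
homotopy equivalence between minimal complexes is an isomorphism, because it is
one modulo $t$.

\begin{lemma}\label{minimal}
Let $X=X^0[[t]]$ carry an $\C O$-linear differential whose reduction modulo $t$
has finite dimensional homology. Then $X$ is the direct sum of a minimal complex
and a contractible complex.
\end{lemma}
\begin{proof}
Split $X^0=H\oplus B\oplus B'$ so that the reduced differential vanishes on
$H\oplus B$ and maps $B'$ isomorphically onto $B$. The component
$B'[[t]]\to B[[t]]$ of $d$ is then invertible. So $B'[[t]]\oplus dB'[[t]]$ is a
contractible subcomplex with degreewise complement $H[[t]]$. Such a subcomplex
splits off, and the quotient is minimal.
\end{proof}

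Let $A$ be as in Theorem \ref{compare}. Replace $A_j$ by $A_j-t$. Call the
resulting tuple $A^{\C O}$ when it acts on $E[[t]]$, and $A^\kk$ when it acts on
$E((t))=E[[t]]\otimes_{\C O}\kk$.

By Lemma \ref{minimal} the tuples $i(A^\kk)$ and $j(A^\kk)$ are Fredholm over
$\kk$. The map $A_j-t$ is invertible on the finite dimensional space
$H(j(A^\kk))=H(j(A))\otimes\kk$. Consequently $H(A^\kk)=0$.

\begin{lemma}\label{spectau}
The element $\tau_{i,j}(A^\kk)$ lies in $\C O^*$, and its constant term is
$\tau_{i,j}(A)$.
\end{lemma}
\begin{proof}
Fix a minimal summand $M$ of $K(A^{\C O})$ as in Lemma \ref{minimal}, so that
$M/tM=H(A)$. For $k=i,j$ choose a minimal summand $M^k$ of $K(k(A^{\C O}))$ in
the same way. The chain map $A_k^{\C O}$ is homotopic to $\gamma^k\oplus0$ for an
endomorphism $\gamma^k$ of $M^k$. We obtain a homotopy equivalence from
$N^k=\Cone(\gamma^k)$ to $K(A^{\C O})$. It identifies the long exact homology
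sequences both modulo $t$ and over $\kk$.

Applying Lemma \ref{minimal} to $N^k$, we may write $N^k=M\oplus Q^k$ with $Q^k$
contractible, compatibly with the maps to $K(A^{\C O})$ up to homotopy. Define an
isomorphism of $\C O$-modules $\theta_k:\det M_+\to\det M_-$ by
\[
\det\epsilon=\theta_k\otimes T(Q^k):\det N^k_+\to\det N^k_- .
\]
Lemma \ref{sign}, applied over $\ff$ and over $\kk$, gives
\[
\theta_k\bmod t=(-1)^{\dim H_+(A)}\,\Theta_k(A),\qquad
\theta_k\otimes\kk=\Theta_k(A^\kk)\cdot T(M\otimes\kk).
\]
Neither the sign nor $T(M\otimes\kk)$ depends on $k$. So the unit
$\theta_j^{-1}\theta_i\in\C O^*$ equals $\tau_{i,j}(A^\kk)$ and reduces to
$\tau_{i,j}(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Let $L$ be the ring of $\C O$-linear endomorphisms of $E[[t]]$. Let $J$ be the
ideal of those which factor through a finitely generated free $\C O$-module. By
Lemma \ref{minimal} the image of $A^{\C O}$ in $L/J$ is $(i,j)$-admissible.
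Represent the boundary of its symbol by an element $1+uv\in GL(L,J)$, where
$v:E[[t]]^m\to\C O^r$ and $u:\C O^r\to E[[t]]^m$.

Reduction modulo $t$ and extension of scalars map $(L,J)$ to the pairs
$(\C L,\C F)$ of $E$ and of $E((t))$. By naturality,
$\dd\{q(A^\kk)\}_{i,j}=\det(1+vu)\in\C O$, and the constant term of this element
is $\dd\{q(A)\}_{i,j}$. Lemma \ref{acyclic} over $\kk$ identifies the same
element with $\tau_{i,j}(A^\kk)$. Now apply Lemma \ref{spectau}.
\end{proof}

As a by-product, the joint torsion of a tuple reduces to that of pairs.

\begin{corollary}
With $H_p=H_p((ij)(A))$ we have
\[
\tau_{i,j}(A)=\prod_p\tau_{1,2}\big(A_i|_{H_p},A_j|_{H_p}\big)^{(-1)^p}.
\]
\end{corollary}
\begin{proof}
Use \eqref{euler}, and apply Theorem \ref{compare} to $A$ and to the pairs
$(A_i\oplus1,A_j\oplus1)$ on $H_p\oplus E\cong E$.
\end{proof}

\section{Invariance under perturbations}
In this section we prove the positive part of Theorem \ref{main}. We first extend
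the determinant to the ideals in question, and then define the joint torsion of
almost commuting tuples. Here $\C F$ denotes the bounded finite rank operators on
$\C H$. Every operator ideal contains $\C F$ and consists of compact operators.

\subsection{Determinants on operator ideals}
The operator $\diag(1/k)$ generates the \emph{weak trace class}
\[
\wt=\{T:s_k(T)=O(1/k)\}.
\]
If $\liminf k\,s_k(T)>0$, then $s_k(T)\geq c/k$ for all $k$ and some $c>0$, so
the ideal generated by $T$ contains $\diag(1/k)$. Hence $\diag(1/k)\notin\C I$ if
and only if $\liminf k\,s_k(T)=0$ for every $T\in\C I$.

The next lemma is a multiplicative form of one half of the result from
\cite{DFWW} quoted in the introduction; for relative $K_1$ see also
\cite{AV,Wo}. We give a direct proof.

\begin{lemma}\label{extend}
If $\diag(1/k)\notin\C I$, there is a homomorphism
$\det_{\C I}:K_1(\C B,\C I)\to\cc^*$ which agrees with the usual determinant on
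$GL(\C B,\C F)$.
\end{lemma}
\begin{proof}
Since $\cc^*$ is divisible, it is enough to show that $\det g=1$ for every
$g\in GL(\C B,\C F)\cap E(\C B,\C I)$. Write
\[
g=\prod_{l=1}^r u_l\,e_l(T_l)\,u_l^{-1},
\]
where $e_l(T_l)$ is an elementary matrix with off-diagonal entry $T_l\in\C I$.
Put $T=\bigoplus_lT_l$, which belongs to $\C I$ after identifying $\C H^r$ with
$\C H$.

Define $g_k$ by replacing each $T_l$ with a best approximation of rank less than
$k$. Then $\det g_k=1$, and
\[
\operatorname{rank}(g^{-1}g_k-1)\leq rk+C,\qquad
\|g^{-1}g_k-1\|\leq C\,s_k(T)
\]
for a constant $C$ independent of $k$. It follows that
\[
|(\det g)^{-1}-1|\leq(1+Cs_k(T))^{rk+C}-1 .
\]
The right hand side tends to zero along a subsequence.
\end{proof}

When $\C I\subseteq\C L^1$ we take $\det_{\C I}$ to be the Fredholm determinant.

\subsection{The joint torsion of almost commuting tuples}
Call a tuple which commutes modulo the compact operators \emph{Fredholm} when its
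Koszul complex over the Calkin algebra is contractible.

\begin{lemma}\label{fredholm}
A tuple which commutes modulo $\C I$ is Fredholm if and only if its Koszul
complex over $\C B/\C I$ is contractible. For a commuting tuple this holds if and
only if the Koszul homology is finite dimensional.
\end{lemma}
\begin{proof}
Let $d$ be the Koszul matrix, and suppose that $u=dh+hd$ is a compact
perturbation of the identity. Modulo $\C I$ the operator $u$ is invertible and
commutes with $d$, so $hu^{-1}$ is a contraction. This proves the first claim.

If $d^2=0$, then $u(\Ker d)$ has finite codimension in $\Ker d$ and lies in
$\Img d$. Conversely, if the homology is finite dimensional, then $d$ has closed
range. Its Moore--Penrose inverse is then a contraction modulo $\C F$.
\end{proof}

Suppose that $\diag(1/k)\notin\C I$, and let $q_{\C I}:\C B\to\C B/\C I$ be the
quotient map.

\begin{definition}
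Let $A$ commute modulo $\C I$, with $i(A)$ and $j(A)$ Fredholm. Its \emph{joint
torsion} is
\[
\tau^{\C I}_{i,j}(A):=\det\nolimits_{\C I}\partial\{q_{\C I}(A)\}_{i,j}\in\cc^* .
\]
\end{definition}

\begin{theorem}\label{invariance}
The number $\tau^{\C I}_{i,j}(A)$ depends only on $q_{\C I}(A)$ and has the five
properties of Theorem \ref{symbol}. It equals $\tau_{i,j}(A)$ when $A$ is a
commuting tuple.
\end{theorem}
\begin{proof}
Only the last statement needs a proof. By Lemma \ref{fredholm}, a commuting tuple
has a symbol in $K_2(\C B/\C F)$. The pair $(\C B,\C F)$ maps to $(\C B,\C I)$.
It also maps to the pair formed by all linear operators on $\C H$ and those of
finite rank. Both maps respect determinants. The claim follows from naturality
and Theorem \ref{compare}.
\end{proof}

This proves that (1) implies (2) in Theorem \ref{main}, together with the
statement about the extension.

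\section{Example: Weak trace class perturbations}
It remains to find two commuting tuples which are congruent modulo $\wt$ and have
different joint torsion. The first subsection introduces a class of
perturbations of a single operator which can be shrunk by conjugation. The second
shows that one can move an eigenvalue without leaving this class. In the third we
place shrinking copies of these operators on a lattice.

\subsection{Triangular pairs}
In this section a \emph{pair} $W=(Y,Y')$ consists of two bounded operators on one
Hilbert space with $Y-Y'\in\wt$. An \emph{isomorphism} from $(Y,Y')$ to $(Z,Z')$
consists of invertible operators $S,S'$ with
\[
SY=ZS,\qquad S'Y'=Z'S',\qquad S-S'\in\wt .
\]
A closed subspace invariant under both $Y$ and $Y'$ gives a \emph{subpair}.
Compressing to its orthogonal complement gives the \emph{quotient pair}.

\begin{definition}
A pair is \emph{triangular} when, for some finite orthogonal decomposition of the
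space, $Y$ is block upper triangular and $Y-Y'$ is strictly block upper
triangular. It is \emph{triangularizable} when it is isomorphic to a triangular
pair.
\end{definition}

For instance, every pair $(Y,Y)$ is triangular.

\begin{lemma}\label{extension}
If a subpair and its quotient pair are triangularizable, then so is the whole
pair.
\end{lemma}
\begin{proof}
Conjugate by the direct sum of the two isomorphisms, and list the blocks of the
subpair before those of the quotient.
\end{proof}

\subsection{A dyadic cancellation}
Call a bounded family of operators $(R_a)_{0\le a\le1/2}$ \emph{regular} when,
for some constant $C$, each $R_a-R_b$ has rank at most $C$ and norm at most
$C|a-b|$. Products of regular families are regular.

Let $(e_k)$ be the standard basis of $\ell^2(\zz)$. Define a regular family by
\[
Z_ae_k=e_{k+1}\quad(k\neq-1),\qquad Z_ae_{-1}=e_1-ae_0 .
\]
The closed span $V$ of the $e_k$ with $k\geq0$ is invariant under $Z_a$. The
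difference $Z_a-Z_b$ vanishes on $V$ and takes values in $V$.

\begin{lemma}\label{split}
There are regular families $S_a$, $S_a^{-1}$ and $U_a$ such that
$S_aZ_aS_a^{-1}=a\oplus U_a$ on $\cc e_0\oplus e_0^\perp$.
\end{lemma}
\begin{proof}
Put
\[
\eta_a=e_0-\sum_{k\geq1}a^{k-1}e_{-k},\qquad \xi_a(v)=\sum_{k\geq0}a^kv_k .
\]
Then $Z_a\eta_a=a\eta_a$, $\xi_aZ_a=a\xi_a$ and $\xi_a(\eta_a)=\xi_a(e_0)=1$. So
$\cc\eta_a$ and $\Ker\xi_a$ are complementary invariant subspaces. Let $P$ be the
orthogonal projection onto $e_0^\perp$, and set
\[
S_av=Pv+\xi_a(v)(e_0-P\eta_a).
\]
This maps the two invariant subspaces onto $\cc e_0$ and $e_0^\perp$. Its inverse
sends $e_0$ to $\eta_a$ and $w\in e_0^\perp$ to $w-\xi_a(w)e_0$. Regularity holds
because $\eta_a$ and $\xi_a$ are Lipschitz in $a$.
\end{proof}

Let $\C D$ be the set of intervals obtained from $I_0=[0,\frac12]$ by repeated
bisection, including $I_0$ itself. Write $I=[a_I,b_I]$, with midpoint $m_I$. We
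have
\[
\C D=\{I_0\}\sqcup\C D_l\sqcup\C D_r,
\]
where $\C D_l$ consists of the left halves and $\C D_r$ of the right halves.

The number of intervals in $\C D$ longer than $\lambda$ is $O(1/\lambda)$. Hence
a direct sum over $\C D$ of operators of bounded rank and of norm $O(|I|)$ lies
in $\wt$. Each subset $\C S\subseteq\C D$ therefore gives two pairs
\[
\Sigma(\C S)=\bigoplus_{I\in\C S}(a_I,b_I),\qquad
\Sigma^\vee(\C S)=\bigoplus_{I\in\C S}(U_{a_I},U_{b_I}),
\]
where $(a,b)$ denotes a pair of scalars acting on $\cc$. By Lemma \ref{split},
their sum is isomorphic to the triangular pair
$\bigoplus_{I\in\C S}(Z_{a_I},Z_{b_I})$. Thus
\begin{equation}\label{complement}
\Sigma(\C S)\oplus\Sigma^\vee(\C S)\text{ is triangularizable for every }\C S .
\end{equation}

\begin{lemma}\label{dyadic}
There is a pair $W$ such that both $W$ and $W\oplus(0,\frac12)$ are
triangularizable.
\end{lemma}
\begin{proof}
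Put
\[
J=\bigoplus_{I\in\C D}\left(
\begin{pmatrix}a_I&1\\0&m_I\end{pmatrix},
\begin{pmatrix}m_I&1\\0&b_I\end{pmatrix}\right),
\qquad W=J\oplus\Sigma^\vee(\C D).
\]
The pair $J$ has the subpair $\Sigma(\C D_l)$ with quotient $\Sigma(\C D_r)$, and
$(0,\frac12)=\Sigma(\{I_0\})$. So, with $\C S=\C D_l\cup\{I_0\}$, the pair
$W\oplus(0,\frac12)$ has the subpair $\Sigma(\C S)\oplus\Sigma^\vee(\C S)$ with
quotient $\Sigma(\C D_r)\oplus\Sigma^\vee(\C D_r)$. It is triangularizable by
\eqref{complement} and Lemma \ref{extension}.

On the other hand,
\[
t_I\begin{pmatrix}m_I&1\\0&b_I\end{pmatrix}t_I^{-1}
=\begin{pmatrix}b_I&1\\0&m_I\end{pmatrix},\qquad
t_I=\begin{pmatrix}1&0\\m_I-b_I&1\end{pmatrix}.
\]
As $\|t_I-1\|=|I|/2$, the operators $(1,\bigoplus_I t_I)$ form an isomorphism
\[
J\cong\bigoplus_{I\in\C D}\left(
\begin{pmatrix}a_I&1\\0&m_I\end{pmatrix},
\begin{pmatrix}b_I&1\\0&m_I\end{pmatrix}\right).
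\]
So $W$ is isomorphic to a pair with the subpair
$\Sigma(\C D)\oplus\Sigma^\vee(\C D)$ and the quotient $\bigoplus_I(m_I,m_I)$.
It is triangularizable for the same reason.
\end{proof}

\subsection{The commuting tuples}
Choose triangular pairs $(Y_0,Y_0')$ on $\C H_0$ and $(Y_1,Y_1')$ on $\C H_1$
which are isomorphic to $W$ and to $W\oplus(0,\frac12)$. The inclusion of $W$
gives injective operators $X,X':\C H_0\to\C H_1$ with
\[
XY_0=Y_1X,\qquad X'Y_0'=Y_1'X',\qquad X-X'\in\wt .
\]
Their cokernels are one-dimensional. The operator $Y_1$ acts on $\Coker X$ as
$0$, and $Y_1'$ acts on $\Coker X'$ as $\frac12$.

For $\nu=0,1$ let $G_\nu$ act as $c_\nu2^p$ on the $p$-th block of $\C H_\nu$.
Choose the constants $c_\nu>0$ so that $\|G_0^{-1}\|\leq1$ and
$\|G_1\|\leq\frac12$. Conjugation by $G_\nu^k$ multiplies the block $(p,p')$ of
an operator by $2^{k(p-p')}$. We use the quasi-norm
\[
\|T\|_{1,\infty}=\sup_{\lambda>0}\lambda\cdot\#\{k:s_k(T)>\lambda\},
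\]
which is subadditive on direct sums. For all $k\geq0$, triangularity gives
\begin{equation}\label{shrink}
\|G_\nu^kY_\nu G_\nu^{-k}\|,\ \|G_\nu^kY_\nu'G_\nu^{-k}\|\leq C,\qquad
\|G_\nu^k(Y_\nu-Y_\nu')G_\nu^{-k}\|_{1,\infty}\leq C2^{-k}.
\end{equation}

\begin{theorem}\label{counter}
Let $n\geq2$, let $i\neq j$ and let $z\in\cc^*$. There are commuting tuples
$A,A'\in\C B^n$, with $i(A),j(A),i(A'),j(A')$ Fredholm, such that
\[
A_l-A_l'\in\wt\ \text{ for all }l,\qquad \tau_{i,j}(A')=z\cdot\tau_{i,j}(A).
\]
\end{theorem}
\begin{proof}
By symmetry we may take $(i,j)=(n,1)$. Let $\mathbf e_1,\ldots,\mathbf e_{n-1}$
be the standard basis of $\zz^{n-1}$. For $s\in\zz^{n-1}$ put $|s|=\sum_l|s_l|$.
Put $\nu(s)=1$ if all $s_l\geq0$, and $\nu(s)=0$ otherwise. Form the Hilbert space
\[
\C H=\bigoplus_{s\in\zz^{n-1}}E_s,\qquad E_s=\C H_{\nu(s)},
\]
and the weights $w_s=G_{\nu(s)}^{|s|}$. For $l<n$ let
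$x_{s,l}:E_s\to E_{s+\mathbf e_l}$ be the identity when
$\nu(s)=\nu(s+\mathbf e_l)$, and $X$ otherwise. For $\beta\in\cc$ define
\[
A_l|_{E_s}=w_{s+\mathbf e_l}\,x_{s,l}\,w_s^{-1}\quad(l<n),\qquad
A_n|_{E_s}=\beta+w_sY_{\nu(s)}w_s^{-1}.
\]
Define $A'$ in the same way from $X'$, $Y_0'$ and $Y_1'$, with the same weights.
Both tuples commute, since they do so without the weights.

A component of $A_l$ with $l<n$ is either $G_\nu^{\pm1}$, or
$G_1^{|s|-1}XG_0^{-|s|}$ with $s_l=-1$. Together with \eqref{shrink}, this shows
that the operators are bounded. It also shows that, for every $l\le n$, the
restriction of $A_l-A_l'$ to $E_s$ has quasi-norm $O(2^{-|s|})$. These
restrictions have mutually orthogonal ranges, and $\sum_s2^{-|s|}<\infty$. Hence
$A_l-A_l'\in\wt$.

The Koszul complex of $n(A)=(A_1,\ldots,A_{n-1})$ is the Hilbert space direct sum
of subcomplexes $K_s$, indexed by $s\in\zz^{n-1}$. The subcomplex $K_s$ is the
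total complex of the cube with vertices $E_{s-\sum_{l\in F}\mathbf e_l}$, where
$F$ runs over the subsets of $\{1,\ldots,n-1\}$.

If $s\neq0$, choose $l$ with $s_l\neq0$. Then $\nu$ is constant along each edge
of the cube in direction $l$, so $A_l$ acts on these edges by $G_\nu^{\pm1}$.
Their inverses give a contraction of $K_s$ whose norm is bounded independently of
$s$. The sum of these subcomplexes is therefore acyclic.

The cube for $s=0$ has $\C H_1$ at the vertex $F=\emptyset$ and $\C H_0$ at all
other vertices. Replacing $\C H_1$ by $X\C H_0$ gives a subcomplex in which all
edges are isomorphisms, and which is therefore acyclic. We conclude that
$H(n(A))=\Coker X$, placed in degree zero. Likewise $H(n(A'))=\Coker X'$.

For large $|\beta|$ the operators $A_n$ and $A_n'$ are invertible. The tuples
$1(A)$, $1(A')$, $A$ and $A'$ then have vanishing Koszul homology, and
\eqref{lef} yields
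\[
\tau_{n,1}(A)=\beta,\qquad \tau_{n,1}(A')=\beta+\tfrac12 .
\]
The quotients $1+1/(2\beta)$ fill a punctured neighbourhood of $1$. Lefschetz
numbers multiply under direct sums, so finite direct sums realize every
$z\in\cc^*$.
\end{proof}

An operator ideal which contains $\diag(1/k)$ contains $\wt$. So Theorem
\ref{counter} shows that (2) implies (1) in Theorem \ref{main}, and the proof of
that theorem is complete.

\end{document}
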